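\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{url}
\newcommand{\GG}{{\cal G}}
\newcommand{\FF}{{\cal F}}
\newcommand{\PP}{{\cal P}}
\newcommand{\WW}{{\cal W}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On undecidability of hyperbolicity and of planar coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can decide whether a coloring problem is hyperbolic, or whether a statement in the style of the Four Color Theorem is true: for example, whether all planar graphs of girth at least five have a homomorphism to a given graph.
\end{abstract}

\section{Introduction}

{\bf Mechanical Proofs.} A proof that all planar graphs of some kind are colorable usually comes down to a finite computation. One lists configurations that cannot occur in a smallest counterexample, and checks by discharging that they cannot all be avoided. The Four Color Theorem~\cite{ah,rsst} and its recent strengthening by Inoue et al.~\cite{inoue} are proved in this way.

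Dvo\v{r}\'ak and Postle~\cite{dp} showed that finite computations reach surprisingly far. If the critical graphs for a coloring problem are hyperbolic in the sense of Postle and Thomas~\cite{pt}, then this fact, and with it the colorability of planar graphs, can be certified by checking graphs of bounded size. This applies even to Thomassen's $5$-choosability theorem~\cite{thomassen}.

Their result leaves two questions. First, the search for a certificate terminates only when the problem is hyperbolic, a limitation which they expected to be inherent. Is hyperbolicity decidable? Second, hyperbolicity is only a sufficient condition. Does \emph{every} true coloring statement about planar graphs have a finite certificate, by reducible configurations or otherwise? We show that the answer to both questions is no.

\vskip.1in

\noindent{\bf Coloring Problems.} All graphs are simple. We consider two standard ways to specify a coloring problem by a finite amount of data.
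\begin{itemize}
\item An \emph{$H$-coloring} of a graph is a homomorphism from it to the graph $H$. By the Four Color Theorem, all planar graphs are $H$-colorable if and only if $H$ contains $K_4$. For subclasses the situation is richer: Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{nom} proved, for instance, that all $K_4$-free planar graphs are $H$-colorable for a single $K_4$-free graph $H$. For $K_4$-minor-free graphs of given odd girth, the suitable targets of that odd girth can be recognized in polynomial time~\cite{bfn}.
\item For a finite set $\FF$ of graphs, a graph is \emph{$\FF$-free} if it has no subgraph isomorphic to a member of $\FF$. All $\FF$-free planar graphs are $3$-colorable for $\FF=\{C_3\}$~\cite{grotzsch} and for $\FF=\{C_4,\ldots,C_7\}$~\cite{bgrs}, but, contrary to Steinberg's conjecture, not for $\FF=\{C_4,C_5\}$~\cite{steinberg}.
\end{itemize}

\vskip.1in

\noindent{\bf Critical Graphs and Hyperbolicity.} We follow the definitions of~\cite{dp}. Surfaces may have a boundary, which a drawn graph meets only in vertices. Let $S$ be the set of vertices of a graph $G$ that lie on the boundary. Then $G$ is \emph{critical for $H$-coloring} if for each proper subgraph $G'$ containing $S$, some coloring of $S$ extends to an $H$-coloring of $G'$ but not of $G$. We write $\GG_H$ for the class of all graphs on surfaces that are critical for $H$-coloring, and $\GG_\FF$ for the class of all $\FF$-free graphs on surfaces that are critical for $3$-coloring.

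Let $\Delta$ be a face of an auxiliary graph whose drawing meets that of $G$ only in common vertices, and suppose the closure of $\Delta$ contains a vertex of $G$. We call $\Delta$ a \emph{$G$-disk} or a \emph{$G$-cylinder} if it is an open disk or an open cylinder, and $\partial_G\Delta$ counts the visits of its facial walks to $G$. A class is \emph{hyperbolic}, with \emph{Cheeger constant} $c$, if
$$|V(G)\cap\Delta|\le c(\partial_G\Delta-1)$$
for all its members $G$ and all $G$-disks $\Delta$. It is \emph{strongly hyperbolic} if moreover $|V(G)\cap\Delta|$ is bounded by a function of $\partial_G\Delta$ for all $G$-cylinders. For example, $\GG_{K_k}$ is strongly hyperbolic for $k\ge5$; see~\cite{pt,psr} for more examples and for applications.

Cutting along the facial walks of $\Delta$ gives a planar graph $G_\Delta$ with $\partial_G\Delta$ boundary vertices. If $G$ is critical for $H$-coloring, then so is $G_\Delta$, since a coloring of $G_\Delta$ can be combined with any coloring of the rest of $G$ that agrees with it on the boundary.

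\vskip.1in

\noindent{\bf Main Results.} By~\cite{dp}, the graphs $H$ for which $\GG_H$ is hyperbolic can be enumerated by an algorithm. Our first result shows that this cannot be improved to a decision procedure.

\begin{theorem}\label{thm-hyp}
Given a graph $H$, it is undecidable whether $\GG_H$ is hyperbolic, and whether it is strongly hyperbolic. Moreover, no computable function of $H$ is a Cheeger constant of $\GG_H$ whenever this class is hyperbolic.
\end{theorem}

The second result concerns colorability itself. Turing machines are always started on the empty tape.

\begin{theorem}\label{thm-planar}
Let $\PP$ be the class of $K_4$-free planar graphs, or the class of planar graphs of girth at least five. Given a Turing machine $M$, one can compute a graph $H$ such that all graphs in $\PP$ are $H$-colorable if and only if $M$ does not halt.
\end{theorem}

Both phenomena occur already for ordinary $3$-coloring.

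\begin{theorem}\label{thm-three}
Given a Turing machine $M$, one can compute a finite set $\FF$ such that all $\FF$-free planar graphs are $3$-colorable if and only if $M$ does not halt. Furthermore, Theorem~\ref{thm-hyp} holds with $\FF$ and $\GG_\FF$ in place of $H$ and $\GG_H$.
\end{theorem}

Let $M$ search for a contradiction in the axioms ZFC of set theory. Our proofs can be carried out in ZFC, and so G\"odel's second incompleteness theorem gives the following.

\begin{corollary}\label{cor-zfc}
If ZFC is consistent, then there is a graph $H$ for which the statement ``every planar graph of girth at least five is $H$-colorable'' is true but not provable in ZFC. The same holds for ``every $\FF$-free planar graph is $3$-colorable'' for some finite set $\FF$.
\end{corollary}

In particular, these statements have no proof by reducible configurations and discharging, however long.

\vskip.1in

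\noindent{\bf Earlier Ideas.} Theorem~\ref{thm-hyp} parallels group theory, where hyperbolicity of a finitely presented group can be certified~\cite{papasoglu} but not decided~\cite{rabin}. Our proof does not use groups. It relies on Berger's theorem below, and on an iterated separator argument modeled on that of~\cite{dp}. In Theorems~\ref{thm-planar} and~\ref{thm-three} we use the classical encoding of computations by tilings with a fixed origin (see~\cite{buchi}) and the parity equations of Tseitin~\cite{tseitin}. The passage to a finite target graph in Lemma~\ref{lemma-target} is the construction of~\cite{nom}, which Madelaine~\cite{madelaine} extended to colored patterns. The main difficulty in the first two theorems is that the graph to be colored need not resemble a grid, and a homomorphism may fold whatever grid it contains. The rigidity we need has to come from planarity.

A \emph{Wang tile} is a unit square with colored sides. A finite set $\WW$ of Wang tiles \emph{tiles the $t\times t$ square} if translated copies of its members can be arranged in a $t\times t$ array so that touching sides have the same color. By compactness, $\WW$ tiles all squares if and only if it tiles the plane.

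\begin{theorem}[Berger~\cite{berger}]\label{thm-berger}
It is undecidable whether a finite set of Wang tiles tiles all squares.
\end{theorem}

\section{Hyperbolicity}

In this section, we prove Theorem~\ref{thm-hyp}. Fix a set $\WW$ of Wang tiles. We call the elements of $\ZZ_5^2$ \emph{positions}. A set of positions is \emph{free} if there is no $z$ for which it contains all of $z-(1,0)$, $z-(1,1)$ and $z-(0,1)$. The graph $H$ has two kinds of vertices.
\begin{itemize}
\item The \emph{special colors} are the pairs $(\sigma,z)$ of a tile and a position. We join $(\sigma,z)$ to $(\tau,z+(1,0))$ if $\tau$ fits to the east of $\sigma$, to $(\tau,z+(0,1))$ if $\tau$ fits to the north of $\sigma$, and to $(\tau,z+(1,1))$ for all $\tau$.
\item The \emph{generic colors} are the pairs $(T,i)$ of a free set and an \emph{index} $i\in\{1,\ldots,7\}$. We join $(T,i)$ to all special colors with position in $T$, and to all generic colors with index other than $i$.
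\end{itemize}
The only positions that differ from both $z-(1,0)$ and $z-(0,1)$ by one of $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ are $z$ and $z-(1,1)$. Hence every $H$-coloring obeys the following \emph{forcing rule}: if a vertex has three neighbors with special colors in positions $z-(1,0)$, $z-(1,1)$ and $z-(0,1)$, then its own color is special, in position $z$.

\begin{definition}
Let $G$ be a graph and $S\subseteq V(G)$. A \emph{derivation from $S$} is a sequence $X$ of distinct vertices of $G-S$, with the following additional data. Each $v\in X$ has three neighbors $w(v)$, $d(v)$ and $s(v)$, its \emph{parents}, each of which belongs to $S$ or precedes $v$ in $X$. The vertices of $X$ and their parents are assigned special colors. The color of each $v\in X$ is adjacent in $H$ to the colors of $w(v)$, $d(v)$ and $s(v)$, and its position exceeds theirs by $(1,0)$, $(1,1)$ and $(0,1)$, respectively.
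\end{definition}

In a general graph, a derivation need not resemble a tiling. In a planar graph it does, because its edges nearly form a triangulation. In the next three lemmas, we assume that \emph{$\WW$ does not tile the $t\times t$ square}.

\begin{lemma}\label{lemma-one}
If $G$ is planar, then every derivation $X$ from $S$ satisfies $|X|\le K|S|$, where $K=4^{2t+2}$.
\end{lemma}
\begin{proof}
Suppose $X$ is non-empty. Let $G'$ be the plane graph on $S\cup X$ formed by the $3|X|$ edges from the vertices of $X$ to their parents. Adding $3|S|-6$ edges turns $G'$ into a triangulation with $2|S|+2|X|-4$ faces. Each added edge is incident with two of them, and thus more than $2|X|-4|S|$ are triangular faces of $G'$.

Consider a triangle of $G'$, and let $v$ be its last vertex in $X$. The other two vertices are parents of $v$, and one is a parent of the other. Comparing positions, either the triangle is $v\,w(v)\,d(v)$ and $s(w(v))=d(v)$, or it is $v\,s(v)\,d(v)$ and $w(s(v))=d(v)$. So each $v\in X$ is last in at most two triangles. Call $v$ \emph{regular} if it is last in two triangular faces. By the previous paragraph, at most $4|S|$ vertices of $X$ are irregular.

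If $v$ is regular, then $w(v),s(v)\in X$ and $s(w(v))=w(s(v))$. For a given $u$, at most two regular vertices $v$ satisfy $w(v)=u$, since each of them forms a face with the edge $u\,s(u)$. Similarly, at most two satisfy $s(v)=u$. Consequently, at most $4|S|\sum_{i=0}^{2t}4^i\le K|S|$ vertices of $X$ can reach an irregular vertex by at most $2t$ applications of $w$ and $s$. If $v$ were any other vertex of $X$, then the vertices $v_{i,j}=w^i(s^j(v))$ for $0\le i,j<t$ would satisfy $w(v_{i,j})=v_{i+1,j}$ and $s(v_{i,j})=v_{i,j+1}$, and their tiles would tile the $t\times t$ square.
\end{proof}

Different parts of a critical graph can be needed for different precolorings, and so we must bound all derivations together. Let $U(G,S)$ be the set of vertices that belong to some derivation from $S$. We use the fact that in a planar graph, at most $2|A|$ vertices outside a set $A$ have three or more neighbors in $A$.

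\begin{lemma}\label{lemma-all}
There is a constant $K'$ such that $|U(G,S)|\le K'|S|$ for every planar graph $G$ and every $S\subseteq V(G)$.
\end{lemma}
\begin{proof}
For real $k$, let $g(k)$ be the supremum of $|U(G,S)|$ over planar graphs $G$ and sets $S$ of size at most $k$. Starting from $S$, add in each round all vertices with at least three neighbors in the current set. Each round at most triples its size, and by Lemma~\ref{lemma-one}, the set contains $U(G,S)$ after $K|S|$ rounds. Hence $g(k)$ is finite.

Consider $G$ and $S$ with $|S|\le k$, where we may assume $V(G)=S\cup U(G,S)$. For a derivation $X$, let $n_i$ be the number of its vertices at distance more than $i$ from $S$. For $i\ge1$, these vertices form a derivation from the $n_{i-1}-n_i$ vertices of $X$ at distance exactly $i$. By Lemma~\ref{lemma-one}, we have $n_i\le\frac{K}{K+1}n_{i-1}$ and $n_0\le Kk$. Therefore, every vertex of $G$ is at distance $O(\log k)$ from $S$.

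Demaine et al.~\cite{dfht} proved that a planar graph whose vertices are all within distance $r\ge1$ of a set of at most $k$ vertices has treewidth $O(r\sqrt{k})$. Thus there is a constant $k_0\ge10^5$ such that if $k\ge k_0$, then $G$ has treewidth at most $k^{2/3}-1$. It follows that $G$ has a separation $(V_1,V_2)$ of order at most $k^{2/3}$ with $|S\cap(V_i\setminus V_{3-i})|\le\alpha_ik$ for $i\in\{1,2\}$, where $\alpha_1+\alpha_2=1$ and $\alpha_i\in[\frac13,\frac23]$. Let $S_i=(S\cap V_i)\cup(V_1\cap V_2)$. The restriction of a derivation to $V_i\setminus S_i$ is a derivation from $S_i$, and hence
$$|U(G,S)|\le g(\alpha_1k+k^{2/3})+g(\alpha_2k+k^{2/3})+k^{2/3}.$$

Let $K'=\max(1,g(k_0))$. We claim that $g(k)\le K'(k-15k^{2/3})$ for all $k\ge k_0/3$. This is clear for $k\le k_0$. For larger $k$, both arguments of $g$ above lie between $k/3$ and $3k/4$. Since $\alpha_1^{2/3}+\alpha_2^{2/3}>6/5$, induction gives
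$$|U(G,S)|\le K'(k+2k^{2/3})-18K'k^{2/3}+k^{2/3}\le K'(k-15k^{2/3}).$$
The lemma follows, as $g(0)=0$ and $g(k)\le K'$ for $k\le k_0$.
\end{proof}

\begin{lemma}\label{lemma-ext}
For every planar graph $G$ and every $S\subseteq V(G)$, there is a set $C\supseteq S$ of size at most $21(K'+1)|S|$ such that every coloring of $S$ that extends to an $H$-coloring of $G[C]$ also extends to an $H$-coloring of $G$. If $|S|\le1$, we can take $C=S$.
\end{lemma}
\begin{proof}
Repeatedly delete vertices of degree at most six that are not in $S$, and let $C_0$ be the set of the remaining vertices. We have $7(|C_0|-|S|)\le6|C_0|$, and so $|C_0|\le7|S|$. Let $C_1=C_0\cup U(G,C_0)$, and let $C$ consist of $C_1$ and all vertices with at least three neighbors in $C_1$. The bound on $|C|$ follows from Lemma~\ref{lemma-all}. If $|S|\le1$, then $C_0$ is too small to induce a vertex of degree seven, and thus $C=C_0=S$.

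Let $\varphi$ be an $H$-coloring of $G[C]$, and let $X$ be a maximal derivation from $C_0$ that uses the colors given by $\varphi$. For $v\notin C_0\cup X$, let $T(v)$ be the set of positions of the special colors on the neighbors of $v$ in $C_0\cup X$. This set is free. Indeed, otherwise $v\in C$, and by the forcing rule we could append $v$ to $X$.

Keep $\varphi$ on $C_0\cup X$, and process the other vertices in the reverse of the order of their deletion. Give each such vertex $v$ a color $(T(v),i)$, where $i$ differs from the indices of the generic colors on its neighbors in $C_0$ and on its already processed neighbors. There are at most six such neighbors, and so we obtain an $H$-coloring of $G$ that agrees with $\varphi$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hyp}]
Suppose first that $\WW$ does not tile some square. Let $G\in\GG_H$, and let $\Delta$ be a $G$-disk or a $G$-cylinder. Apply Lemma~\ref{lemma-ext} to $G_\Delta$ and the set of its boundary vertices. By criticality, $C=V(G_\Delta)$. Hence $|V(G)\cap\Delta|\le21(K'+1)\partial_G\Delta$, and $\Delta$ contains no vertex if $\partial_G\Delta\le1$. Therefore, $\GG_H$ is strongly hyperbolic.

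Suppose next that $\WW$ tiles the square $\{0,\ldots,t\}^2$, with the tile $\sigma_z$ at $z$. Let $L$ be the graph on this square in which points are adjacent when they differ by $(1,0)$, $(0,1)$ or $(1,1)$, with one more vertex $u$ adjacent to $(t,t)$. Let $S$ consist of $u$ and the $2t+1$ points with a zero coordinate, and draw $L$ in a disk with exactly $S$ on the boundary. Precolor $u$ by $(\emptyset,1)$ and every other $z\in S$ by $(\sigma_z,z\bmod5)$. By the forcing rule, an extension would have to give a special color to every point, including the neighbor of $u$. So there is no extension.

On the other hand, the precoloring extends to $L-y$ for every point $y\notin S$. Let $Q$ be the set of points that are at least $y$ in both coordinates, and color each point $z\notin Q$ by $(\sigma_z,z\bmod5)$. Each point of $Q\setminus\{y\}$ has at most two neighbors with special colors. Since $L$ is $3$-colorable, we can give these points generic colors with indices $2$, $3$ and $4$.

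Consequently, a minimal subgraph of $L$ that contains $S$ and admits no extension contains all $t^2$ points outside $S$. This subgraph belongs to $\GG_H$. Thus every Cheeger constant $c$ satisfies $t^2\le c(2t+1)$, and so $t\le3c$.

We conclude that $\GG_H$ is not hyperbolic if $\WW$ tiles all squares, and is strongly hyperbolic otherwise. By Theorem~\ref{thm-berger}, no algorithm distinguishes these cases. Finally, if we could compute a number $c$ that is a Cheeger constant whenever one exists, we could distinguish them by testing a single square of side greater than $3c+1$.
\end{proof}

\section{Planar graphs}

We now turn to Theorem~\ref{thm-planar}. View $\ZZ^2$ as the triangular lattice, with the set of \emph{directions} $D=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. A \emph{tiling system} consists of a finite set of tiles, some of which are \emph{initial}; a non-empty set $O(\sigma)\subseteq D$ of \emph{open} directions for each tile $\sigma$; and a set of \emph{allowed} triples $(\sigma,d,\tau)$ with $d\in O(\sigma)$ and $-d\in O(\tau)$, closed under $(\sigma,d,\tau)\mapsto(\tau,-d,\sigma)$.

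\begin{definition}
A \emph{board} is a finite set of \emph{cells}, each carrying a tile, with a partial operation that assigns a cell $c+d$ to a cell $c$ and a direction $d$, such that:
\begin{itemize}
\item[(B1)] if $c+d$ is defined, then $(c+d)+(-d)=c$, and the tiles of $c$ and $c+d$ form an allowed triple with $d$;
\item[(B2)] if $d,d',d+d'\in D$, then $(c+d)+d'=c+(d+d')$ whenever both sides are defined.
\end{itemize}
A cell $c$ is \emph{complete} if $c+d$ is defined for every open direction $d$ of its tile, and a board is \emph{complete} if all its cells are. A \emph{patch} is a board whose cells are points of $\ZZ^2$, where $c+d$ is the vector sum and is defined exactly when that sum is a cell.
\end{definition}

\begin{lemma}\label{lemma-machine}
Given a Turing machine $M$, one can compute a tiling system with the following properties. If $M$ halts, then some complete patch has exactly one initial cell. If $M$ does not halt, then no complete board has an initial cell.
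\end{lemma}
\begin{proof}
We may assume that $M$ starts on square $0$, never moves to the left of it, and makes at least one step. A \emph{letter} is a tape symbol, possibly paired with a state to mark the head, and $\diamond$ is the blank. The letter on a square at time $j+1$ is a function $\mu(a,b,c)$ of the letters on its left neighbor, itself, and its right neighbor at time $j$.

A tile is a triple $(a,b,c)$ of letters with at most two of the flags L, R and T. We require $a=\diamond$ under L, $c=\diamond$ under R, and that $b$ contains no non-halting state under T. The directions $(-1,0)$ and $(-1,-1)$ are open unless L is present, $(1,0)$ and $(0,-1)$ unless R is, and $(0,1)$ and $(1,1)$ unless T is. The initial tile has flags L and R, and its middle letter is $\diamond$ with the starting state. Provided the relevant directions are open, a tile with letters $(a',b',c')$ may follow one with letters $(a,b,c)$
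\begin{itemize}
\item in direction $(1,0)$ if they agree on T and $(a',b')=(b,c)$;
\item in direction $(0,1)$ if they agree on L and $b'=\mu(a,b,c)$;
\item in direction $(1,1)$ if they agree on R, and $b'=\mu(b,\diamond,\diamond)$ in case R is present.
\end{itemize}
If $M$ halts at time $t$, take the patch $\{(i,j):0\le i\le j\le t\}$, where $(i,j)$ describes square $i$ at time $j$, with flag L if $i=0$, R if $i=j$, and T if $j=t$.

Suppose $M$ does not halt, and a complete board has an initial cell. A \emph{$j$-row} is a sequence $c_0,\ldots,c_j$ of cells with $c_{i+1}=c_i+(1,0)$, such that $c_0$ has flag L, $c_j$ has flag R, and the middle letters describe the squares $0,\ldots,j$ at time $j$. The initial cell is a $0$-row. In a $j$-row, some cell contains a non-halting state, and thus no cell has flag T. Let $c'_i=c_i+(0,1)$ for $i\le j$, and $c'_{j+1}=c_j+(1,1)$. By (B2), $c'_{i+1}=c_i+(1,1)$ for all $i\le j$. In particular $c'_{i+1}$ does not have flag L, and (B2) gives $c'_{i+1}+(-1,0)=c'_i$. Hence $c'_0,\ldots,c'_{j+1}$ is a $(j+1)$-row. The cells of a $j$-row are distinct, since exactly $j-i$ steps in direction $(1,0)$ are possible from $c_i$. This contradicts the finiteness of the board.
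\end{proof}

Let $\iota(\sigma)$ be $1$ for initial tiles and $0$ for the others. The \emph{parity equations} of a board are the following equations over $\ZZ_2$, where $c$ is any cell, $\sigma$ is its tile, and the second equation is imposed whenever $c+d$ is defined:
\begin{equation}\label{eq-parity}
\sum_{d\in O(\sigma)}x(c,d)=\iota(\sigma),\qquad x(c,d)=x(c+d,-d).
\end{equation}
For a complete board with exactly one initial cell, summing over the cells shows that they have no solution. If no complete board has an initial cell, then they are solvable for every board. Indeed, from each initial cell we can follow a path to an incomplete cell and leave it in a missing open direction, and the sum of the indicator vectors of these paths is a solution.

We represent cells by the following plane graphs $F_n$, for $n\ge5$, which we call \emph{flowers}. Each consists of a vertex $o$, a cycle around it called the \emph{rim}, and an outer cycle. Indices are taken modulo $n$.
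\begin{itemize}
\item If $\PP$ consists of $K_4$-free graphs (the \emph{triangular case}), the rim is $a_1\ldots a_n$, the outer cycle is $b_1\ldots b_n$, and $a_i$ is adjacent to $o$, $b_i$ and $b_{i+1}$.
\item If $\PP$ consists of graphs of girth at least five (the \emph{pentagonal case}), the rim is $a_1b_1c_1\ldots a_nb_nc_n$, the outer cycle is $b'_1e_1c'_1\ldots b'_ne_nc'_n$, and the other edges are $oa_i$, $b_ib'_i$ and $c_ic'_i$.
\end{itemize}
By a face of a flower we mean a bounded face. In the triangular case, the faces are triangles and the rim vertices have degree five. In the pentagonal case, the faces are $5$-cycles and the rim vertices have degree three. The \emph{base} is the face containing $o$, $a_1$ and $a_2$, regarded as a sequence of vertices.

\begin{lemma}\label{lemma-rigid}
Let $G\in\PP$ be drawn in the plane. Every homomorphism from a flower to $G$ is injective on the neighborhood of each rim vertex, and either preserves the cyclic order of the edges at all rim vertices, or reverses it at all of them; we call this its \emph{sign}. Suppose that homomorphisms $h:F_n\to G$ and $h':F_{n'}\to G$ have the same sign.
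\begin{itemize}
\item[\rm(a)] If $n=n'$ and they agree on a face, then $h=h'$.
\item[\rm(b)] If they agree on the base, then $n$ and $n'$ are not coprime.
\end{itemize}
\end{lemma}
\begin{proof}
A closed walk of length five in a triangle-free graph is an induced cycle. In the triangular case, the neighborhoods in $G$ are triangle-free, and so a rim vertex with its neighbors is mapped to an induced wheel. In the pentagonal case, each face is mapped to a $5$-cycle, and any two neighbors of a rim vertex share a face. In both cases, injectivity follows, and the cyclic order at each rim vertex is preserved or reversed.

In a graph of girth at least five, two distinct $5$-cycles are disjoint or intersect in a path. Indeed, any two common vertices are joined in each cycle by a path of length at most two, and these paths coincide. Hence in both cases, the two faces incident with a rim edge are mapped to cycles that intersect exactly in the image of this edge. These cycles form a theta graph, whose three paths appear in opposite cyclic orders at its two branch vertices, just as in the flower. So the signs at consecutive rim vertices agree.

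Now suppose that $h$ and $h'$ agree on a face. Let $v$ be a rim vertex on it, let $x$ and $y$ be the neighbors of $v$ on this face, and let $z\neq x$ be the neighbor of $v$ next to $y$. We claim that $h(z)=h'(z)$. Write $v$, $x$ and $y$ also for their common images. If the claim fails, then since the signs agree, we may assume that the edges from $v$ to $x$, $y$, $h'(z)$ and $h(z)$ appear in this cyclic order.

In the triangular case, the triangle $v\,y\,h(z)$ separates $h'(z)$ from $x$. The induced $5$-cycle around $v$ given by $h'$ contains a path from $h'(z)$ to $x$ that avoids $y$. This path passes through $h(z)$, and so $y\,h(z)$ is a chord, a contradiction. In the pentagonal case, $h$ gives a $5$-cycle through $y\,v\,h(z)$, and $h'$ gives one through $x\,v\,h'(z)$. They share no edge at $v$, and thus they meet only in $v$. But they cross there, which is impossible.

In the triangular case, the claim shows that $h$ and $h'$ agree on all adjacent faces. In the pentagonal case, it shows that they agree on four vertices of each face adjacent along a rim edge, and hence also on the fifth, as $G$ has no $4$-cycle. All faces can be reached by such steps, which proves (a). In (b), going repeatedly around $o$ shows that $h(a_i)=h'(a_i)$ for all $i\ge1$. This sequence has periods $n$ and $n'$, and it is not constant, since $h(a_1)\neq h(a_2)$.
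\end{proof}

Next, we assemble flowers into a periodic plane graph $\Lambda$. Start with the points of the triangular lattice and no edges. For each ordered pair $zz'$ of adjacent points, place a vertex $v_{zz'}$ in the lattice triangle to its left, and join it to $z$ and to $v_{z'z}$. In the triangular case, join $v_{zz'}$ also to $z'$ and to the two other new vertices in its triangle. In the pentagonal case, instead add in each triangle a vertex adjacent to its three new vertices.

Let $F(z)$ be the union of the faces of $\Lambda$ that meet the cycle surrounding the lattice point $z$. It is a copy of $F_{12}$ in the triangular case, and of $F_6$ in the pentagonal case. We fix this identification for $z=0$, transfer it to other points by translation, and let $\beta_z$ be the base of $F(z)$. Observe that the flowers of two adjacent points share a rim vertex, and those of three pairwise adjacent points share a face.

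Fix a tiling system, and assign distinct primes $p(\sigma)\ge5$ to its tiles. For a patch $P$, let $G(P)$ be obtained from $\bigcup_{z\in P}F(z)$ as follows: for each $z\in P$, with tile $\sigma$, draw a new copy of $F_{p(\sigma)}$ inside the face $\beta_z$, identifying its base with $\beta_z$. Flowers and finite subgraphs of $\Lambda$ belong to $\PP$. Gluing along a triangle creates no $K_4$, and gluing graphs of girth five along a $5$-cycle creates no shorter cycle. Thus $G(P)\in\PP$.

For an arbitrary graph $G$, we define a system $\mathcal{E}(G)$ of equations over $\ZZ_2$. Its unknowns $x(\beta,d)$ are indexed by a direction $d$ and a sequence $\beta$ of vertices of the same length as the base. The equations are:
\begin{itemize}
\item $\sum_{d\in O(\sigma)}x(h(\beta_0),d)=\iota(\sigma)$, for each patch $P$ with a single cell $0$, with tile $\sigma$, and each homomorphism $h:G(P)\to G$;
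\item $x(h(\beta_0),d)=x(h(\beta_d),-d)$, for each $d\in D$, each patch $P$ with cells $0$ and $d$, and each homomorphism $h:G(P)\to G$.
\end{itemize}
If $G$ is $H$-colorable, then a solution of $\mathcal{E}(H)$ pulls back to a solution of $\mathcal{E}(G)$.

\begin{lemma}\label{lemma-board}
For every $G\in\PP$, the system $\mathcal{E}(G)$ consists of the parity equations of a board.
\end{lemma}
\begin{proof}
The cells are the sequences $\beta=h(\beta_0)$ from the equations of the first kind. Such a homomorphism $h$ restricts to $F(0)$ and to $F_{p(\sigma)}$. Since $p(\sigma)$ is coprime to $12$, the two restrictions have opposite signs by Lemma~\ref{lemma-rigid}(b). Suppose that $h'$, for a tile $\sigma'$, gives the same sequence $\beta$. For the same reason, the sign of $h'$ on $F(0)$ is opposite to that of $h$ on $F_{p(\sigma)}$. Thus $h$ and $h'$ have the same sign on $F(0)$, and they agree there by (a). Their signs on the attached flowers agree as well, and so $\sigma=\sigma'$ by (b). Hence $\beta$ determines a tile and a homomorphism $h_\beta:F(0)\to G$.

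For each equation of the second kind, let $h(\beta_0)+d=h(\beta_d)$. The flowers $F(0)$ and $F(d)$ share a rim vertex and the faces around it. So $h_\beta$ determines the sign of $h_{\beta+d}$ and its values on a face, and by (a), $\beta+d$ is well defined. Condition (B1) holds by translating the patch by $-d$. For (B2), consider the homomorphisms of the cells $(\beta+d)+d'$ and $\beta+(d+d')$, translated to $F(d+d')$. Both have the sign of $h_\beta$, and both agree with $h_\beta$ on a common face of $F(0)$, $F(d)$ and $F(d+d')$. By (a), they are equal.
\end{proof}

To replace the equations by a target graph, we need low tree-depth colorings. For every $p$, there is a computable $N\ge p$ such that the vertices of every planar graph can be partitioned into $N$ classes, any $p$ of which induce a subgraph of tree-depth at most $p$~\cite{nom,dfms}. Here, tree-depth at most $p$ means that there is a rooted forest with at most $p$ levels on the vertices of the subgraph, such that every edge joins a vertex to one of its ancestors.

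\begin{lemma}\label{lemma-target}
Given a tiling system, one can compute a graph $H$ such that a graph $G\in\PP$ is $H$-colorable if and only if $\mathcal{E}(G)$ is solvable.
\end{lemma}
\begin{proof}
We will compute a number $B$ such that every $G\in\PP$ with $\mathcal{E}(G)$ solvable has a homomorphism to a graph $G^*$ with at most $B$ vertices and with $\mathcal{E}(G^*)$ solvable. Then we let $H$ be the disjoint union of all graphs on at most $B$ vertices whose systems are solvable. The graphs $G(P)$ defining the equations are connected, so $\mathcal{E}(H)$ is solvable, and the lemma follows.

Let $p$ be the largest order of these graphs $G(P)$. Fix $G$, a solution $x$, and a partition as above. For each set $I$ of $p$ classes, fix a forest $T_I$ for the subgraph $G_I$ they induce. For each cell $\beta$ of the board from Lemma~\ref{lemma-board}, choose a set $I$ containing the classes of its vertices, depending only on these classes. The \emph{signature} of $\beta$ consists of $I$ and the sequence of the depths of its vertices in $T_I$.

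We select a vertex $u$ of $\beta$ whose place in the sequence depends only on the signature, and such that $u$ and the signature determine $\beta$. In the triangular case, $u$ is the deepest vertex, and the other two are its ancestors. In the pentagonal case, the vertex of smallest depth is an ancestor of the other four. These form a path, whose vertex of smallest depth is an ancestor of the remaining three. Take the first edge of the path that avoids this vertex, and let $u$ be its deeper end. Then $u$ and its ancestors include four vertices of $\beta$, and the fifth is the unique common neighbor of two of them.

The \emph{type} of a vertex $u$ records its class, its depths in the forests $T_I$, and for each signature, the values $x(\beta,\cdot)$ of the cell with this signature whose selected vertex is $u$, if there is one. The number of types is computably bounded. Moreover, there is a function $\xi$ that gives $x(\beta,d)$, for every cell $\beta$, from $d$ and the types of the vertices of $\beta$.

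Each $G_I$ has a type-preserving homomorphism $r_I$ to a subgraph of computably bounded size. To see this, label each vertex of $T_I$ by its type and the depths of the ancestors adjacent to it. Working upwards from the leaves, map one subtree onto another whenever they are isomorphic as labeled trees and their roots are siblings or roots of $T_I$.

Let $G^*$ be the image of $G$ under the map that sends a vertex $v$ to its type together with all the defined values $r_I(v)$. Its order is at most a computable number $B$. Any $p$ vertices of $G^*$ have their classes in some set $I$, and the coordinate $r_I$ is then a type-preserving homomorphism from the subgraph they induce to $G$. In particular, $G^*$ has no loops, and every equation of $\mathcal{E}(G^*)$ corresponds to an equation of $\mathcal{E}(G)$ on vertices of the same types. Therefore, $\xi$ gives a solution of $\mathcal{E}(G^*)$.
\end{proof}

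\begin{proof}[Proof of Theorem~\ref{thm-planar}]
Apply Lemma~\ref{lemma-target} to the tiling system from Lemma~\ref{lemma-machine}. If $M$ halts, let $P$ be a complete patch with one initial cell. The system $\mathcal{E}(G(P))$ contains the parity equations of $P$, and so $G(P)$ is not $H$-colorable. If $M$ does not halt, then the parity equations of every board are solvable. By Lemma~\ref{lemma-board}, all graphs in $\PP$ are $H$-colorable.
\end{proof}

\section{Three colors}

For Theorem~\ref{thm-three}, we express the parity equations by gadgets. The following construction is standard.

\begin{lemma}\label{lemma-gadget}
Let $k\ge2$ be even, and let $R$ be a set of $3$-colorings of vertices $t_1,\ldots,t_k$ that is closed under permutations of the colors. One can construct a graph drawn in a disk, with $t_1,\ldots,t_k$ in order on the boundary, to which exactly the colorings in $R$ extend.
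\end{lemma}
\begin{proof}
Add a triangle $p_1p_2p_3$, and name the colors so that $p_j$ has color $j$. By joining a vertex to one $p_j$, we can restrict it to any two colors. For each coloring $\varphi\notin R$ and each $i$, add a vertex $w_i$ that is forced to have color $1$ exactly when $t_i$ has color $\varphi(t_i)$. If $\varphi(t_i)\neq1$, then $w_i$ is a neighbor of $t_i$ restricted to $\{1,\varphi(t_i)\}$. Otherwise, it ends a path $t_iw'_iw_i$ with both new vertices restricted to $\{1,2\}$. Match $w_1,\ldots,w_k,p_1$ to the vertices of a new $(k+1)$-cycle. This odd cycle can be colored unless all $w_i$ have color $1$, and so we have excluded exactly $\varphi$.

Draw the resulting graph in the disk with crossings. Garey, Johnson and Stockmeyer~\cite{gjs} constructed a plane graph with four outer vertices, to which a coloring of these vertices extends if and only if both opposite pairs are monochromatic. As in their paper, we replace each crossing by a copy of it.
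\end{proof}

A \emph{fan} consists of a path of positive even length and an \emph{apex} adjacent to all its vertices. It forces the ends of the path to have the same color. Since odd wheels are critical for $3$-coloring, a fan with any edge deleted admits all colorings of the ends.

Fix a tiling system. For each tile $\sigma$, apply Lemma~\ref{lemma-gadget} with a pair of terminals for each open direction, in the cyclic order of the directions, requiring that the number of monochromatic pairs be congruent to $\iota(\sigma)$ modulo $2$. Let $b\ge4$ exceed all degrees in these graphs by at least two. Attach a fan by one of its ends to each terminal, so that all apexes, over all tiles, have distinct degrees greater than $b$. We call the other ends of the fans \emph{ports}, and the resulting graph the \emph{unit} of $\sigma$. Note the following property.
\begin{itemize}
\item[(U)] If an edge of a fan is deleted from a unit, then every coloring of the ports extends to it.
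\end{itemize}
Indeed, the terminal of this fan can then be colored so that the parity is correct.

For a patch $P$, draw the unit of each cell in the hexagon around it, with two ports on each side that faces an open direction. Identify the ports on common sides, and call the resulting plane graph $\Gamma(P)$. A $3$-coloring of $\Gamma(P)$ gives a solution of (\ref{eq-parity}), in which $x(c,d)=1$ when the corresponding pair of ports is monochromatic.

Let $m$ be the largest order of a unit. Let $\FF$ consist of the connected graphs with at most $m^{10m+1}$ vertices that are not subgraphs of $\Gamma(P)$ for any patch $P$. Only patches of bounded diameter need to be examined, and so $\FF$ is computable. Each $\Gamma(P)$ is $\FF$-free. As $K_{1,m}\in\FF$, every $\FF$-free graph has maximum degree less than $m$, and thus each of its balls of radius $10m$ is a subgraph of some $\Gamma(P)$.

\begin{lemma}\label{lemma-decode}
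Let $G\in\GG_\FF$, and let $S\subseteq V(G)$ contain all vertices on the boundary of the surface. Call a vertex \emph{deep} if its distance from $S$ exceeds $10m$. There is a board whose cells are connected subgraphs of $G$ with at most $m$ vertices, such that neighboring cells intersect, every deep vertex lies in a cell, and every cell with only deep vertices is complete. If $S=\emptyset$ and no cell is initial, then $G$ is $3$-colorable.
\end{lemma}
\begin{proof}
Let $v$ be deep, and regard the ball $N$ of radius $10m$ around it as a subgraph of $\Gamma(P)$. A \emph{part} is a component of the intersection of $N$ with a unit that has at least one edge and contains a vertex at distance at most $6m$ from $v$. A part is disjoint from $S$ and is attached to the rest of $G$ only at ports. By (U) and criticality, it contains all fans of its unit. In particular, each unit contains at most one part. Criticality also implies that vertices outside $S$ have degree at least three. Hence $v$ lies in a part, and each port within distance $6m$ of $v$ lies in two.

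Call a vertex of $G$ a \emph{joint} if it has two neighbors of degree greater than $b$. Consider a part with a vertex within distance $5m$ of $v$. Its joints are exactly its ports, and it consists of one component of the graph obtained from $G$ by deleting all joints, together with the edges from this component to the joints. The degrees of its apexes identify its tile and the direction of each port. This description does not depend on $v$ or $P$.

The cells of our board are those subgraphs of this form that contain a deep vertex. We let $c+d$ be the other cell containing the two ports of $c$ in direction $d$, if there is one. Conditions (B1) and (B2) at $c$ concern only parts within distance $3m$ of a deep vertex of $c$, and so they are inherited from the patch. If all ports of $c$ are deep, then the neighboring parts are cells, and $c$ is complete.

If $S=\emptyset$, then $G$ is the union of the cells. Color the two ports of each pair differently. This coloring extends to every cell that is not initial.
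\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
For the first claim, use the tiling system from Lemma~\ref{lemma-machine}. If $M$ halts and $P$ is a complete patch with one initial cell, then $\Gamma(P)$ is planar, $\FF$-free and not $3$-colorable. Conversely, suppose that some $\FF$-free graph is not $3$-colorable, and draw a minimal one in a surface without boundary. Lemma~\ref{lemma-decode} with $S=\emptyset$ gives a complete board with an initial cell, and so $M$ halts.

For the second claim, turn a set $\WW$ of Wang tiles into a tiling system with no initial tiles, with all directions open, and with no restriction in the directions $\pm(1,1)$. By the argument just given, all $\FF$-free graphs are $3$-colorable.

Suppose $\WW$ does not tile the $t\times t$ square. Let $G\in\GG_\FF$, let $\Delta$ be a $G$-disk or a $G$-cylinder, and apply Lemma~\ref{lemma-decode} with $S=V(G)\setminus\Delta$. A vertex at distance more than $(2t+12)m$ from $S$ would lie in a cell from which only complete cells can be reached in $2t$ steps. By (B2), the steps $(1,0)$ and $(0,1)$ would commute there, giving a tiling of the $t\times t$ square. So there is no such vertex, and
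$$|V(G)\cap\Delta|\le m^{(2t+12)m+1}\partial_G\Delta.$$
If $\partial_G\Delta\le1$, then $\Delta$ contains no vertex, since otherwise we could permute the colors in a $3$-coloring of this part of $G$ to match any coloring of the rest, contrary to criticality. Thus $\GG_\FF$ is strongly hyperbolic.

Suppose instead that $\WW$ tiles the $t\times t$ square, and let $P$ be the corresponding patch. The graph $\Gamma(P)$ is drawn in a disk with fewer than $16t$ ports on the boundary. Precolor them so that exactly one pair is monochromatic. By (\ref{eq-parity}), this precoloring does not extend. It does extend after deleting an apex from any unit: make the pairs along a path from the exceptional pair to this unit monochromatic, color the two ports of each other pair differently, and use (U). Hence a minimal subgraph that contains the precolored vertices and admits no extension has at least $t^2$ vertices inside the disk. This subgraph belongs to $\GG_\FF$, and so every Cheeger constant is at least $t/16$. We conclude by Theorem~\ref{thm-berger}, as in the proof of Theorem~\ref{thm-hyp}.
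\end{proof}

\section{Further Remarks: What Remains Open}

The graphs $H$ and the sets $\FF$ in Theorems~\ref{thm-planar} and~\ref{thm-three} are enormous, and our results say nothing about any particular open conjecture. They do limit what can be learned from experiments in general. The order of a smallest planar counterexample is not bounded by any computable function of $H$ or of $\FF$. Likewise, if a search finds disks violating every Cheeger constant up to some computable threshold, the class may still be hyperbolic.

Lemma~\ref{lemma-rigid} uses the fact that two shortest odd cycles cannot cross. This fails for triangle-free planar graphs, and we do not know whether Theorem~\ref{thm-planar} holds for them. It would also be interesting to settle the analogous question for oriented planar graphs.

Finally, as in~\cite{dp}, our critical graphs may have a precolored boundary, and the examples that violate hyperbolicity use it. We have not considered the classes restricted to surfaces without boundary. Nor do we know whether hyperbolicity is decidable for $\FF$-free graphs critical for $4$-coloring. With five or more colors such classes are always hyperbolic, while with four colors Kempe chains rule out the crossover gadget on which Lemma~\ref{lemma-gadget} depends.

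\end{document}
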